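\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Mgl}{\mathscr{M}^{\mathrm{GL}}_n(\bfd)}
\newcommand{\Mpgl}{\mathscr{M}^{\mathrm{PGL}}_n(\bfd)}

\begin{document}
\title[Chow rings of moduli of complete intersections]{Generators and vanishing for Chow rings of moduli of smooth complete intersections}
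\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed presentation of the rational Chow ring of the moduli stack of smooth complete intersections, and we find a minimal set of generators in every dimension and multidegree. The ring is trivial exactly when all the degrees are equal. It vanishes above a degree that depends only on the codimension, and for a general multidegree we determine its top degree up to an absolute constant factor.
\end{abstract}
\maketitle

\section*{Introduction}
Two basic questions about the Chow ring of a moduli space are how many generators it needs and in which degrees it vanishes. For the tautological ring of $M_g$ they are the subject of well known theorems of Ionel and Looijenga (\cite{Ion,Loo}).

We study these questions for the stack $\Mpgl$ of smooth complete intersections of type $\bfd=(d_1,\dots,d_r)$ in $\PP^n$, introduced by Benoist (\cite{BenT}). It is the quotient of the corresponding Hilbert scheme by $\mathrm{PGL}_{n+1}$. The quotient by $\GL_{n+1}$ is denoted $\Mgl$.

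The main theorem of Di Lorenzo (\cite[Theorem 2.6]{DL}) presents the rational Chow ring of $\Mgl$ with $n+r+1$ generators. The relations are equivariant integrals over a flag variety, to be evaluated for each $n$ and $\bfd$. He identifies the ring for $\bfd=(2,2,2)$ and $n=4,5$ by computer, and for $r=2$ under the hypothesis that a certain determinant is not zero. Related work includes \cite{FV} on hypersurfaces, \cite{CKY} on plane curves and \cite{AI} on the Picard group for $\bfd=(2,2)$.

\subsection*{Main result}
We always assume $d_i\geq2$, and we exclude the quadric hypersurface $\bfd=(2)$. Set $m=n-r$. Let $d'_1,\dots,d'_\ell$ be the distinct degrees and $r_1,\dots,r_\ell$ their multiplicities. Divide the variables $\gamma_1,\dots,\gamma_r$ into $\ell$ blocks accordingly, and let $a_{j,k}$ be the $k$-th elementary symmetric function of the $j$-th block. Up to sign, $a_{j,k}$ is the $k$-th Chern class of the bundle of minimal equations of degree $d'_j$. Define
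\[
\Gamma=\QQ[\{a_{j,k}\}],\qquad \ell_k=\#\{j:r_j\geq k\},\qquad
\mu_k=\begin{cases}1&k=1,\\ \min(k-1,m+1)&k\geq2,\end{cases}
\]
and
\[
Q(h,u)=\prod_{i=1}^r\bigl(u+(d_i-1)h+\gamma_i\bigr),\qquad q(h)=Q(h,h)=\prod_{i=1}^r(d_ih+\gamma_i).
\]

\begin{thmA}
Let $p(h)=h^{m+1}+p_1h^m+\dots+p_{m+1}$, with $p_i$ a variable of degree $i$.
\begin{enumerate}
\item We have $\CH^*(\Mgl)\simeq\Gamma[p_1,\dots,p_{m+1}]/R$, where $R$ is generated by the $r(m+1)$ coefficients of the remainder of
\[ q(u)\,\frac{p(u)-p(h)}{u-h}\quad\text{modulo}\quad \bigl(p(h),\,Q(h,u)\bigr). \]
Adding the relation $p_1+\sum\gamma_i/d_i=0$ gives $\CH^*(\Mpgl)$.
\item A minimal set of homogeneous generators of $\CH^*(\Mpgl)$ has exactly
\[ \max(0,\ell_k-\mu_k) \]
elements of degree $k$. One obtains such a set by discarding, for each $k$, any $\min(\ell_k,\mu_k)$ of the classes $a_{j,k}$. The ideal of relations among the remaining classes needs at most $\max(0,\mu_k-\ell_k)$ generators of degree $k$.
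\end{enumerate}
\end{thmA}

The substance is in part (2): the linear terms of the relations have maximal rank for all $n$ and $\bfd$, with no exceptional values.

\subsection*{Equal degrees and codimension two}
The next statement contains the computations of $\CH^*(\Mpgl)$ in \cite{DL}. It removes the hypotheses of \cite[Theorems 4.2 and 4.3]{DL}, and extends the second of these to every codimension.

\begin{thmB}
We have $\CH^*(\Mpgl)\simeq\QQ$ if and only if $d_1=\dots=d_r$. If $r=2$ and $d_1\neq d_2$, then $\CH^*(\Mpgl)\simeq\QQ[\gamma_1]/(\gamma_1^2)$.
\end{thmB}

\subsection*{Vanishing}
Let $\tau$ be the largest integer such that $\CH^\tau(\Mpgl)\neq0$. Let $\mathrm{Fl}_\bfd$ be the variety of flags in an $r$-dimensional space with successive quotients of dimensions $r_1,\dots,r_\ell$. Its dimension is
\[ \delta=\#\{(i,j):d_i<d_j\}\leq\tbinom r2. \]

\begin{thmC}
For every $n$ and $\bfd$ we have $\tau\leq32\,\delta$. Moreover, the inequalities
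\[ \dim\CH^k(\Mpgl)\leq\dim\CH^k(\mathrm{Fl}_\bfd)\quad\text{for all }k,\tag{F} \]
which imply $\tau\leq\delta$, hold in the following cases:
\begin{enumerate}
\item for every $\bfd$, when $n$ is large enough in terms of $\bfd$;
\item for every $n$ and $r_1,\dots,r_\ell$, when $(d'_1,\dots,d'_\ell)$ lies outside a proper Zariski closed subset of $\CC^\ell$.
\end{enumerate}
\end{thmC}

Thus the Chow ring is bounded in terms of $r$ alone, although the dimension of the stack is not. The order $r^2$ cannot be lowered, as the following result shows.

\begin{thmD}
Suppose that $r\geq2$ and that the $d_i$ are distinct, and set $L=\max\bigl(\sqrt r,\frac r{m+1}\bigr)$. Then
\[ \frac{rL}{20}-r\ \leq\ \tau\ \leq\ \frac{2r^2}{m}+(48+2\log m)(m+1)r. \]
For fixed $n$ and $r$, and $\bfd$ outside a proper Zariski closed subset of $\CC^r$, we also have $\tau\leq5rL$.
\end{thmD}

Since $\tau\geq1$ here, $\tau$ is equal to $r^{3/2}+r^2/m$ up to an absolute constant factor for general $\bfd$. The same holds for all distinct degrees when $r\geq m^2\log m$.

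We expect (F) to hold for every $n$ and $\bfd$, but we have not proved this. In complete generality we only obtain the vanishing range, with the factor $32$. We do not treat integral coefficients.

\subsection*{Outline of the paper}
In Section \ref{s:pres} we write the relations as residues and prove Theorem A(1). In Section \ref{s:gen} we study their linear terms by counting sign changes, and prove Theorem A(2) and the first half of Theorem B. In Section \ref{s:van} we prove Theorem C. Section \ref{s:dist} contains the case of codimension two and the proof of Theorem D.

\subsection*{Notation and conventions}
The base field is arbitrary, $0<r<n$, and $d_1\leq\dots\leq d_r$. Chow rings are those of \cite{EG}, with $\QQ$-coefficients. We set
\begin{gather*}
N=n+1,\qquad M=m+1,\qquad e_i=d_i-1,\qquad e'_j=d'_j-1,\\
\Delta=d_1\cdots d_r,\qquad s_i=-\gamma_i/d_i,\qquad \bar q(h)=q(h)/\Delta=\textstyle\prod_i(h-s_i).
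\end{gather*}
We write $A=\CH^*(\Mpgl)$ and $\Lambda=\Gamma[c_1,\dots,c_N]$, with $\deg c_k=k$. The ideal of $\Lambda$ generated in positive degree is $\mathfrak m$, and $c(h)=h^N+c_1h^{N-1}+\dots+c_N$. For a polynomial $f$ we put $\partial f=(f(u)-f(h))/(u-h)$. The complete homogeneous symmetric polynomial of degree $\nu$ is $H_\nu$.

\section{A closed presentation}\label{s:pres}
In this Section we express the relations as double residues (Proposition \ref{p:rho}). We then show that they force $c(h)$ to factor, which gives Theorem \ref{t:pres}.

\subsection{The quotient description}
Let $V$ be the space of tuples $f=(f_1,\dots,f_r)$ of forms of degrees $d_i$ on $\PP^n$. Let $Z\subset V$ be the locus of tuples whose Jacobian matrix has rank $<r$ at some common zero. The group $G=\GL_N\times\prod_j\GL_{r_j}$ acts on $V$, and $\CH^*_G(V)=\Lambda$, the generators being the Chern classes of the standard representations. Let $I\subset\Lambda$ be the image of the equivariant Chow groups of $Z$. We use the following facts from \cite[\S2.2 and Corollary 2.8]{DL}:
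\begin{equation}\label{e:DL}
\CH^*(\Mgl)\simeq\Lambda/I,\qquad A\simeq\Lambda/(I,c_1).
\end{equation}

\subsection{Relations as residues}
For a ring $\cR$ and $g\in\cR((x^{-1}))$, let $\Res_xg$ be the coefficient of $x^{-1}$. Double residues are computed in $\cR((h^{-1}))((u^{-1}))$. If $f$ is monic, the pairing $\Res_x(gg'/f)$ on $\cR[x]/(f)$ is perfect, because its matrix in the monomial basis is antitriangular with ones on the antidiagonal. Applying this twice, we get the following.

\begin{lemma}\label{l:dual}
Let $\cR$ be a $\Gamma$-algebra, $f\in\cR[h]$ monic and $g\in\cR[h,u]$. The elements
\[ \Res_h\Res_u\frac{\phi\, g}{f(h)Q(h,u)},\qquad \phi\in\cR[h,u], \]
form an ideal. It is generated by those with $\phi=h^au^b$, $a<\deg f$, $b<r$. It is also generated by the coefficients of the remainder of $g$ modulo $(f,Q)$.\qed
\end{lemma}

Define a $\Lambda$-linear map $\rho:\Lambda[h,u]\to\Lambda$, which raises the total degree by one, by
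\begin{equation}\label{e:rho}
\rho(\phi)=\Res_h\Res_u\frac{\phi\, q(h)\,\partial c}{c(h)\,Q(h,u)}.
\end{equation}

\begin{proposition}\label{p:rho}
The ideal $I$ is the image of $\rho$.
\end{proposition}
\begin{proof}
We follow the method of \cite{FV,DL}, with the flag variety replaced by the projective bundle of the Cayley trick (compare \cite{BenD}).

We have $V=H^0(\PP^n,\mathscr E)$ for an equivariant bundle $\mathscr E$ with Chern roots $d_ih+\gamma_i$, where $h$ is the hyperplane class. Let $\mathbf P\to\PP^n$ be the bundle of rank one quotients $\lambda:\mathscr E\to\mathscr L$, and put $u=h-c_1(\mathscr L)$. By the projective bundle formula,
\[ \CH^*_G(\mathbf P)=\Lambda[h,u]/(c(h),Q(h,u)), \]
and the pushforward of $\psi$ to $\Lambda$ is $\pm\Res_h\Res_u(\psi/c(h)Q)$.

Let $\widetilde Z\subset V\times\mathbf P$ be the locus of $(f,x,\lambda)$ with $f(x)=0$ and $\lambda\circ df_x=0$. It maps properly onto $Z$, hence surjects on rational equivariant Chow groups. Since $V$ generates the first jets of $\mathscr E$, the scheme $\widetilde Z$ is a vector subbundle of $V\times\mathbf P$. The quotient bundle is an extension of $\mathscr E$ by $\Omega_{\PP^n}\otimes\mathscr L$. The Euler sequence gives $c_n(T_{\PP^n}\otimes\mathscr L^\vee)=\partial c$, so $[\widetilde Z]=\pm q(h)\partial c$. Every class on $\widetilde Z$ is pulled back from $\mathbf P$, and the projection formula concludes the proof.
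\end{proof}

In \eqref{e:rho} we may replace $\partial c$ by $c(u)/(u-h)$, because the difference contributes the residue of a polynomial in $h$. If $\phi$ is homogeneous of total degree $k-1$, setting $h=-1$ then gives
\begin{equation}\label{e:dehom}
\rho(\phi)=-\Res_u\left[\frac{\phi(-1,u)\,q(-1)\,c(u)}{c(-1)\,Q(-1,u)\,(u+1)}\right]_k .
\end{equation}
Here we expand as a power series in the generators of $\Lambda$, and $[\ ]_k$ is the part of degree $k$. Its coefficients are rational functions of $u$, and $\Res_u$ is the sum of their residues at the finite poles.

\subsection{Factorization of the Chern polynomial}
Let $I_0\subset I$ be the ideal generated by $\rho(1),\rho(h),\dots,\rho(h^n)$.

\begin{theorem}\label{t:pres}
Theorem A(1) holds, the isomorphism being given by $c=\bar q\,p$. Moreover, $I$ is generated by $I_0$ and the elements $\rho(h^au^b)$ with $0\leq a\leq m$ and $1\leq b<r$.
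\end{theorem}
\begin{proof}
The polynomial $\Pi(h)=\Res_u(\partial c/Q)\in\Lambda[h]$ is homogeneous of total degree $M$. Reducing modulo $\mathfrak m$ and setting $h=-1$, we see that its coefficient of $h^M$ is $(-1)^MH_M(e_1,\dots,e_r,-1)$.

This number is not zero. Indeed, the series $1/(1+t)(1-e_1t)$ has constant term $1$ and nonnegative coefficients, all positive if $e_1>1$. As $\bfd\neq(2)$, its product with $\prod_{i>1}(1-e_it)^{-1}$ has positive coefficients.

We have $\rho(h^a)=\Res_h(h^aq\Pi/c)$, so $c$ divides $q\Pi$ modulo $I_0$. Both polynomials have degree $N$ and invertible leading coefficient, hence $\bar q$ divides $c$ modulo $I_0$. In other words, $I_0$ contains the kernel of the surjection $\Lambda\to\Gamma[p_1,\dots,p_M]$ given by $c=\bar qp$.

In the latter ring $\partial c=\bar q(u)\partial p+p(h)\partial\bar q$. The second summand does not contribute to \eqref{e:rho}, so
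\begin{equation}\label{e:rhop}
\rho(\phi)=\Res_h\Res_u\frac{\phi\,q(u)\,\partial p}{p(h)\,Q(h,u)}.
\end{equation}
The statements now follow from Lemma \ref{l:dual}, from \eqref{e:DL}, and from $c_1=p_1-\sum s_i$.
\end{proof}

\section{Minimal generators}\label{s:gen}
In this Section we compute the relations modulo $\mathfrak m^2$ (Lemma \ref{l:lin}) and show that the resulting matrices have maximal rank (Proposition \ref{p:rank}). From this we read off the generators of $A$ (Theorem \ref{t:gen}).

\subsection{Linear terms}
Fix $1\leq k\leq N$. Given a real polynomial $\varphi(u)$ of degree $<k$, expand at infinity
\[ F=\frac{u^N\varphi(u)}{\prod_{\nu=1}^r(u-e_\nu)}=\sum_{i\in\ZZ}F_iu^i, \]
and let $P_\varphi=\sum_{i\geq0}F_iu^i$. This polynomial has degree $M+\deg\varphi$. Define
\[ \Theta_\varphi(x)=\sum_{i=0}^{k-1}\frac{P_\varphi^{(i)}(x)}{i!}(-1-x)^i. \]
We have
\begin{equation}\label{e:theta}
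\Theta_\varphi(0)=\sum_{i=0}^{k-1}(-1)^iF_i,\qquad
\Theta_\varphi'(x)=P_\varphi^{(k)}(x)\frac{(-1-x)^{k-1}}{(k-1)!}.
\end{equation}

\begin{lemma}\label{l:lin}
Let $\phi\in\QQ[h,u]$ be a form of degree $k-1$ and let $\varphi=\phi(-1,u)$. Then
\[ \rho(\phi)\equiv(-1)^{M+k}\Delta\Bigl(\Theta_\varphi(0)\,c_k-\sum_{j:\,r_j\geq k}\frac{\Theta_\varphi(e'_j)}{(d'_j)^k}\,a_{j,k}\Bigr)\pmod{\mathfrak m^2}. \]
\end{lemma}
\begin{proof}
Put $\omega_x=(u-x)^{-k}-(-1-x)^{-k}$. Modulo $\mathfrak m^2$, the bracket in \eqref{e:dehom} is
\[ (-1)^M\Delta\,\frac{F}{u+1}\Bigl(\omega_0\,c_k-\sum_j\omega_{e'_j}\,a_{j,k}\Bigr). \]
Now $\omega_x/(u+1)=-\sum_{i=0}^{k-1}(u-x)^{-i-1}(-1-x)^{i-k}$, and $\Res_uF(u-x)^{-i-1}=P_\varphi^{(i)}(x)/i!$. Hence $-\Res_u\bigl(F\omega_x/(u+1)\bigr)=(-1-x)^{-k}\Theta_\varphi(x)$.
\end{proof}

In particular, modulo $c_1$ the relation $\rho(1)=0$ reads
\begin{equation}\label{e:deg1}
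\sum_{i=1}^rP_1(e_i)\,s_i=0,\qquad\text{where }P_1(x)=H_M(e_1,\dots,e_r,x).
\end{equation}
This is a form of the formula of \cite{BenD} for the multidegree of the discriminant.

\begin{remark}
Take $\bfd=(2,2,2)$, $c_1=0$ and $\phi=1,h$. Up to sign, Lemma \ref{l:lin} gives $40a_{1,1}$ and $24c_2$ for $n=4$, and $80a_{1,1}$ and $32c_2+20a_{1,2}$ for $n=5$. This agrees with the computer calculations in \cite[\S2.3]{DL}.
\end{remark}

\subsection{Sign changes}
An \emph{alternation} of a real Laurent series $\sum f_iu^i$ is a sequence of indices $i_0<\dots<i_t$ with $(-1)^jf_{i_j}>0$ for all $j$. Its length is $t+1$. The next Lemma is a case of the classical variation diminishing property (see \cite{Kar}).

\begin{lemma}\label{l:alt}
Let $e>0$, $f\in\mathbb R((u^{-1}))$ and $g=f/(u-e)$. If $g$ has an alternation starting at $i_0$, then $f$ has one of the same length starting at an index $>i_0$.
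\end{lemma}
\begin{proof}
Let $i_0<\dots<i_t$ be the alternation and choose $i_{t+1}>i_t$ with $g_{i_{t+1}}=0$. Since $g_i=f_{i+1}+eg_{i+1}$, we have
\[ g_{i_j}-e^{i_{j+1}-i_j}g_{i_{j+1}}=\sum_{i_j<i\leq i_{j+1}}e^{i-i_j-1}f_i. \]
The left side has sign $(-1)^j$, hence so does some $f_i$ with $i_j<i\leq i_{j+1}$.
\end{proof}

\begin{proposition}\label{p:rank}
Let $1\leq k\leq N$.
\begin{enumerate}
\item If $\varphi$ is a power of $u$, then $\Theta_\varphi(0)>0$.
\item Let $t\leq\min(k-1,M)$ and $0=x_0<x_1<\dots<x_t$. The linear forms $\varphi\mapsto\Theta_\varphi(x_j)$ on polynomials of degree $<k$ are linearly independent.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $F_i=H_{\deg P_\varphi-i}(e_1,\dots,e_r)$. As $\bfd\neq(2)$, these numbers are positive and strictly decreasing for $0\leq i\leq\deg P_\varphi$, and they are zero afterwards. So the alternating sum in \eqref{e:theta} is positive.

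(2) Let $\varphi=u^{k-1-t}\psi$ with $\psi\neq0$ of degree $\leq t$. It is enough to show that $\Theta_\varphi$ cannot vanish at all the $x_j$. Suppose that it does. By (1), $\psi$ is not constant, so $\deg P_\varphi\geq M+k-t\geq k$. By Rolle's theorem and \eqref{e:theta}, the nonzero polynomial $P^{(k)}_\varphi$ has at least $t$ positive roots. By Descartes' rule, after possibly changing the sign of $\varphi$, the series $F$ has an alternation of length $t+1$ starting at an index $b_r\geq k$.

Consider the series
\[ F^{[0]}=u^N\varphi,\qquad F^{[\nu]}=F^{[\nu-1]}/(u-e_\nu),\qquad F^{[r]}=F. \]
By Lemma \ref{l:alt}, each $F^{[\nu]}$ has an alternation of length $t+1$ starting at some $b_\nu$, where $b_0>b_1>\dots>b_r$. On the other hand, $F^{[0]}$ has at most $t+1$ nonzero coefficients. By the same Lemma, no $-F^{[\nu]}$ has an alternation of length $t+2$. Therefore $F^{[\nu]}_i\geq0$ for all $i\leq b_\nu$.

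For $\nu\geq1$ we have the recursion
\[ F^{[\nu]}_i=F^{[\nu-1]}_{i+1}+e_\nu F^{[\nu]}_{i+1}. \]
Starting from $F^{[\nu]}_{b_\nu}>0$, it gives $F^{[\nu]}_i>0$ for all $i\leq b_\nu$. Now use it for $\nu=r$. Since $e_r\geq1$, and either $r\geq2$ or $e_r>1$, we get $F_0>F_1>\dots>F_k>0$. Thus $\Theta_\varphi(0)>0$, a contradiction.
\end{proof}

Part (1) allows one to eliminate the classes $c_k$. That step is the counterpart for Chow rings of the division theorems of Peters and Steenbrink (\cite{PS}) and of Gorinov (\cite{Gor}). We do not claim it, or the case $r=1$ of what follows, as new.

\subsection{Elimination}
\begin{lemma}\label{l:elim}
For each $k$, discard any $t_k\leq\min(\ell_k,\mu_k)$ of the variables $a_{j,k}$, with $t_1=1$. Let $\Gamma'$ be the polynomial ring in the remaining ones.
\begin{enumerate}
\item There is an ideal $I'$, generated by $c_1$, $I_0$ and elements of $I$ of degree $\leq\max r_j$, such that $\Gamma'\to\Lambda/I'$ is a graded isomorphism.
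\item The kernel of the surjection $\Gamma'\to A$ needs at most $\mu_k-t_k$ generators of degree $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $2\leq k\leq N$. By Lemma \ref{l:lin} and Proposition \ref{p:rank}, there are $t_k+1$ elements of $I$ of degree $k$ whose coefficients at $c_k$ and at the discarded $a_{j,k}$ form an invertible matrix. We may take $\rho(h^{k-1})$ as one of them. For $k=1$, the elements $c_1$ and $\rho(1)$ have the same property by \eqref{e:deg1}.

All these elements, together with the variables of $\Gamma'$, give a basis of $\mathfrak m/\mathfrak m^2$. Hence they generate the algebra $\Lambda$ freely. Taking for $I'$ the ideal of the chosen elements proves (1).

By Theorem \ref{t:pres}, the degree $k$ part of $(I,c_1)/\mathfrak m(I,c_1)$ has dimension at most $\mu_k+1$ for $k\leq N$, and at most $\mu_k$ for $k>N$. The chosen elements are linearly independent in this space. This proves (2).
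\end{proof}

\begin{theorem}\label{t:gen}
Theorem A(2) holds.
\end{theorem}
\begin{proof}
Take $t_k=\min(\ell_k,\mu_k)$ in Lemma \ref{l:elim}. The kernel of $\Gamma'\to A$ needs no generator in any degree in which $\Gamma'$ has a variable. So no relation has a linear term, and the variables of $\Gamma'$ generate $A$ minimally.
\end{proof}

\begin{corollary}\label{c:equal}
We have $A=\QQ$ if and only if $d_1=\dots=d_r$. If $\ell_K\geq\mu_K$, then
\[ \sum_k\dim A^k\,t^k\equiv\prod_{k=1}^K(1-t^k)^{\mu_k-\ell_k}\pmod{t^{K+1}}. \]
\end{corollary}
\begin{proof}
If $\ell=1$ there are no generators, and otherwise $\dim A^1=\ell-1>0$. If $\ell_K\geq\mu_K$, then $\ell_k\geq\mu_k$ for all $k\leq K$, so the minimal generators satisfy no relation of degree $\leq K$.
\end{proof}

\section{Vanishing}\label{s:van}
In this Section we prove Theorem C. The main step is to show that the relations of degree $\leq16r$ already define a ring of finite dimension (Proposition \ref{p:zero}). The comparison with the flag variety is Theorem \ref{t:flag}.

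\subsection{Complex solutions of the relations}
For $K\geq1$, let $J_K\subset\Lambda$ be the ideal generated by $c_1$, by $I_0$, and by the $\rho(h^au^b)$ with $a+b<K$. It contains every element of $I$ of degree $\leq K$. Let $Y_K\subset\CC^N\times\CC^r$ be the weighted cone of points $(c_1,\dots,c_N,\gamma_1,\dots,\gamma_r)$ where $J_K$ vanishes.

A \emph{divisor} will be a finitely supported function $D:\CC\to\ZZ$. Affine automorphisms of $\CC$ act on divisors by $(gD)(x)=D(g^{-1}x)$. We write $D\equiv D'$ if the moments $\sum D(x)x^k$ and $\sum D'(x)x^k$ agree for $0\leq k\leq K$. The action preserves this relation.

Given a point of $Y_K$, let $T$ be the divisor of roots of $c$ and let $S=\sum[s_i]$. Define
\[ \sigma_i(x)=-e_ix-\gamma_i,\qquad g_i=\sigma_i^{-1}. \]
The only fixed point of $\sigma_i$ is $s_i$.

\begin{lemma}\label{l:mom}
If $K\geq r$, there are effective divisors $B_i$ of degree $r-1$ such that
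\[ g_iT-T\equiv B_i-(S-[s_i]). \]
\end{lemma}
\begin{proof}
At our point, $\rho$ vanishes on all complex polynomials of degree $<K$. Take $\phi=h^a\prod_{j\neq i}(u-\sigma_j(h))$ with $0\leq a\leq K-r$. Since $\sigma_i(h)-h=-d_i(h-s_i)$, formula \eqref{e:rho} gives $\Res_h(h^aR_i)=0$, where
\[ R_i=\frac{c(\sigma_i(h))}{(-e_i)^Nc(h)}\prod_{j\neq i}(h-s_j). \]
The polynomial part $f_i$ of $R_i$ is monic of degree $r-1$, and we have shown that $R_i/f_i=1+O(h^{-K-1})$. Taking logarithms, the divisor of $R_i/f_i$ is $\equiv0$. Let $B_i$ be the divisor of $f_i$.
\end{proof}

\begin{lemma}\label{l:convex}
Suppose that $d_r\geq3$, and that a divisor $T'$ of degree $>r$ satisfies $g_iT'\geq T'-S$ for all $i$. Then $s_1=\dots=s_r$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{x:T'(x)>0\}$ and $\Sigma'=\{x:T'(x)>S(x)\}\subset\Sigma$. The hypotheses say that $\Sigma'\neq\emptyset$ and $\sigma_i(\Sigma')\subset\Sigma$. Let $C$ be the convex hull of $\Sigma$.

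Every vertex of $C$ lies in $\Sigma'$. This is clear if it is not one of the $s_i$. If $s_i$ is a vertex, take $x\in\Sigma'$. Then $s_i=(e_ix+\sigma_i(x))/d_i$ is a convex combination of points of $C$, so $s_i=x$.

It follows that $\sigma_i(C)\subset C$ for all $i$. As $\sigma_r$ multiplies diameters by $e_r>1$, the set $C$ is a single point, fixed by all the $\sigma_i$.
\end{proof}

To turn the congruences of Lemma \ref{l:mom} into equalities, we use that commutators of affine maps are translations, and therefore commute.

\begin{proposition}\label{p:zero}
If $d_r\geq3$ and $K\geq16r$, then $Y_K=\{0\}$.
\end{proposition}
\begin{proof}
Fix a point of $Y_K$. If the $s_i$ are all equal, they vanish by \eqref{e:deg1}. Then the $c_k$ vanish by induction, because $c_k$ occurs in $\rho(h^{k-1})$ with nonzero coefficient. So assume that the $s_i$ are not all equal.

For a word $w$ in the free group on the letters $g_i$, define a divisor $D_w$ by
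\[ D_{g_i}=B_i-(S-[s_i]),\qquad D_{ww'}=D_w+wD_{w'}. \]
Then $D_w\equiv wT-T$, and $D_w$ is a difference of two effective divisors of degree $(r-1)\cdot\mathrm{length}(w)$. By Newton's identities, $D_w=0$ whenever $w$ has length $\leq16$ and acts trivially on $\CC$.

Call $w$ \emph{short} if $w=xyx^{-1}y^{-1}$, where $x,y\in\{g_i^{\pm1}\}$ have different fixed points. Such a word acts as the translation by some $\beta_w\neq0$. If $w$ and $w'$ are short, then $D_{ww'}=D_{w'w}$ by the previous paragraph, that is
\[ (w-1)D_{w'}=(w'-1)D_w. \]
Write $\widehat D(\xi)=\sum_xD(x)\exp(x\xi)$. We deduce that the meromorphic function
\[ \Phi(\xi)=\frac{\widehat D_w(\xi)}{\exp(\beta_w\xi)-1} \]
does not depend on the short word $w$. Since $D_w\equiv wT-T$, it is holomorphic at $0$ and $\Phi(0)=N$.

Let $g=g_i$ and write $g(x)=\lambda x+\eta$, with $\lambda=-1/e_i$. Choose a letter $y$ with a different fixed point. The words $w=g^{-1}ygy^{-1}$ and $w'=ygy^{-1}g^{-1}$ are short, and $gw=w'g$. Hence $\beta_{w'}=\lambda\beta_w$ and $gD_w-D_{w'}=(w'-1)D_g$. This gives
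\begin{equation}\label{e:Phi}
\exp(\eta\xi)\,\Phi(\lambda\xi)-\Phi(\xi)=\widehat D_{g}(\xi).
\end{equation}
For $i=r$ we have $|\lambda|<1$. By \eqref{e:Phi}, a pole $\xi$ of $\Phi$ would produce poles $\lambda^j\xi$ accumulating at $0$. So $\Phi$ is entire.

Thus $\widehat D_w$ vanishes on $(2\pi\sqrt{-1}/\beta_w)\ZZ$. By linear independence of the characters of $\ZZ$, the sum of $D_w$ over each coset of $\beta_w\ZZ$ is zero. Hence $D_w=wT'-T'$ for a divisor $T'$, and $\Phi=\widehat{T'}$. This divisor has degree $N>r$, and \eqref{e:Phi} gives $g_iT'-T'=D_{g_i}\geq-S$ for all $i$. This contradicts Lemma \ref{l:convex}.
\end{proof}

\subsection{The uniform bound}
\begin{lemma}\label{l:ci}
Let $\cR$ be a polynomial ring over $\QQ$ in $\nu$ variables of degree one, and let $J$ be a proper homogeneous ideal of finite colength. Let $\nu_K$ be the dimension of the zero locus of the elements of $J$ of degree $\leq K$. Then $\cR/J$ vanishes in degrees $>\sum_{K\geq1}\nu_K$.
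\end{lemma}
\begin{proof}
The elements of $J$ of degree exactly $K$ have the same zero locus as those of degree $\leq K$. Choosing general elements for $K=1,2,\dots$, we get a regular sequence $f_1,\dots,f_\nu$ in $J$ with exactly $\nu_K$ members of degree $>K$. The top degree of $\cR/(f_1,\dots,f_\nu)$ is $\sum(\deg f_i-1)=\sum_K\nu_K$.
\end{proof}

\begin{theorem}\label{t:van}
We have $\tau\leq16r(r-\max_jr_j)\leq32\,\delta$.
\end{theorem}
\begin{proof}
By Corollary \ref{c:equal} we may assume $\ell\geq2$, so that $d_r\geq3$. Apply Lemma \ref{l:elim}, discarding exactly the $a_{j,k}$ of one largest block, and write $A=\Gamma'/J$. The image of $J_{16r}$ in $\Lambda/I'\simeq\Gamma'$ is contained in $J$ and is generated in degrees $\leq16r$. It has finite colength by Proposition \ref{p:zero}.

Let $\cR$ be the polynomial ring in the $r-\max r_j$ variables $\gamma_i$ outside the chosen block. It is finite and free over $\Gamma'$. Hence $A$ embeds in $\cR/J\cR$, and for the ideal $J\cR$ we have $\nu_{16r}=0$. Lemma \ref{l:ci} gives the first inequality. The second follows from $2\delta=\sum_jr_j(r-r_j)$.
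\end{proof}

\subsection{Comparison with the flag variety}
\begin{theorem}\label{t:flag}
The inequalities {\rm(F)} hold in cases (1) and (2) of Theorem C.
\end{theorem}
\begin{proof}
We may assume $\ell\geq2$. As $A$ is generated in degrees $\leq r$, it suffices to prove (F) for $k\leq\delta+r$. In both cases we use that the rank of a matrix cannot increase in a limit.

\emph{Case (2).} The coefficients of $\rho(h^au^b)$ are polynomials in $d'_1,\dots,d'_\ell$. When all the $d'_j$ are set equal to $3$, these elements become the relations for the multidegree $(3,\dots,3)$. By Corollary \ref{c:equal}, together with $c_1$ they then generate the same ideal as the $c_k$ and the elementary symmetric functions of all the $\gamma_i$. The quotient of $\Lambda$ by this ideal is $\CH^*(\mathrm{Fl}_\bfd)$. So (F) holds on a Zariski neighbourhood of $(3,\dots,3)$.

\emph{Case (1).} For this proof, number the blocks so that $e'_1>\dots>e'_\ell$. Let $\gamma^{(j)}$ be the $j$-th block, let $Q_j$ be the corresponding factor of $Q$, and put $n_j=r_1+\dots+r_j$, with $n_0=0$. Write $\tilde c(x)=c(x)/x^N=1+c_1x^{-1}+\cdots$. In a fixed degree, $\Lambda$ is independent of $N$ for $N$ large. We apply to $I$ the automorphism $\gamma_i\mapsto\gamma_i/N$ and let $N\to\infty$.

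Fix $j$, $0\leq b<r_j$ and $k>n_{j-1}+b$. Put $\epsilon=e'_j$ and
\[ \phi=h^{k-1-b-n_{j-1}}\bigl(N(u+\epsilon h)\bigr)^bQ_1\cdots Q_{j-1}. \]
For $N\geq k$ the bracket in \eqref{e:dehom} has no pole at $0$. It has none at $-1$ either, because $[\phi(-1,-1)]_k=0$. So its poles are among $e'_j,\dots,e'_\ell$. For $j'>j$, the residue at $e'_{j'}$ is bounded by $(e'_{j'})^N$ times a power of $N$.

At $\epsilon$, substitute $u=\epsilon+w/N$ and integrate over $|w|=1$. The factor $Q_j$ becomes $N^{-r_j}\prod(w+\gamma_i)$, and $(u/\epsilon)^N$ tends to $\exp(w/\epsilon)$. Divide by $\pm\epsilon^NN^{r_j-1}$ and by a nonzero constant. Then $\rho(\phi)$ converges to
\[ \eta_{j,b,k}=\left[\frac{\tilde c(\epsilon)}{\tilde c(-1)}\sum_{\nu\geq0}\frac{(-\epsilon)^{-\nu}H_\nu(\gamma^{(j)})}{(\nu+r_j-1-b)!}\right]_k . \]
Let $J_\infty\subset\Gamma[c_1,c_2,\dots]$ be generated by $c_1$ and all the $\eta_{j,b,k}$. For $N$ large and $k\leq\delta+r$, the dimension of $A^k$ is at most the codimension of $J_\infty$ in degree $k$.

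We show by induction on $k$ that $c_k$ and $H_k(\gamma^{(1)})$ lie in $J_\infty$. Modulo the previous ones, with $\epsilon=e'_1>1$, we have
\[ \eta_{1,b,k}=\frac{\epsilon^{-k}-(-1)^k}{(r_1-1-b)!}\,c_k+\frac{(-\epsilon)^{-k}}{(k+r_1-1-b)!}\,H_k(\gamma^{(1)}). \]
For $k=1$, use $c_1\in J_\infty$ and $b=0$. For $2\leq k\leq r_1$, the expressions for $b=0$ and $b=1$ are linearly independent. For $k>r_1$, the element $H_k(\gamma^{(1)})$ is in the ideal of the previous ones, and we use $b=0$.

It now follows from $\eta_{j,0,k}$ that $H_k(\gamma^{(j)})\in J_\infty$ for all $k>n_{j-1}$. These are the relations of the Grassmannian $\mathrm{Gr}(r_j,n_j)$. So the quotient by $J_\infty$ is a quotient of $\bigotimes_j\CH^*(\mathrm{Gr}(r_j,n_j))$, which has the same Hilbert function as $\CH^*(\mathrm{Fl}_\bfd)$.
\end{proof}

\section{The case of distinct degrees}\label{s:dist}
In this Section $r\geq2$ and $d_1<\dots<d_r$. We first settle codimension two (Theorem \ref{t:cod2}), and then prove the three inequalities of Theorem D.

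By Lemma \ref{l:elim}, the ring $\cR=\Lambda/(c_1,I_0)$ is a polynomial ring in $r-1$ variables of degree one. We have $A=\cR/J$, where $J$ is generated by at most $\mu_k$ forms of each degree $k\geq2$. Proposition \ref{p:zero} and Lemma \ref{l:ci} give
\begin{equation}\label{e:sum}
\tau\leq\sum_{K\geq1}\dim Y_K,\qquad \dim Y_K\leq r-1.
\end{equation}

\subsection{Codimension two}
\begin{theorem}\label{t:cod2}
If $r=2$ and $d_1<d_2$, then $A\simeq\QQ[\gamma_1]/(\gamma_1^2)$.
\end{theorem}
\begin{proof}
Here $\cR=\QQ[\gamma_1]$ and $J$ contains no linear form. Suppose that $\gamma_1^2\notin J$. Then $Y_2$ is a line, and by \eqref{e:deg1} it has a point with $s_2=-1$ and $s_1=\theta$, where $\theta=P_1(e_2)/P_1(e_1)>1$.

At this point the first moment of $T$ is zero. Let $v$ be the second moment. Let $\{i,j\}=\{1,2\}$ and $b_i=g_i(0)=d_is_i/e_i$. Lemma \ref{l:mom}, with $B_i=[z_i]$, gives
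\[ z_i=s_j+Nb_i,\qquad z_i^2=s_j^2+Nb_i^2+(e_i^{-2}-1)v. \]
Eliminating $z_i$, we get
\[ (e_i-1)v/N+nd_is_i^2+2e_is_1s_2=0\qquad(i=1,2). \]
Eliminating $v$, we get
\[ n\bigl((e_2-1)d_1\theta^2-(e_1-1)d_2\bigr)=2(e_2-e_1)\theta. \]
But $(e_2-1)d_1-(e_1-1)d_2=2(e_2-e_1)$ and $\theta>1$. So the left side is at least $2n(e_2-e_1)\theta^2$, a contradiction.
\end{proof}

Together with Corollary \ref{c:equal}, this proves Theorem B.

\subsection{The lower bound}
Recall that $L=\max(\sqrt r,r/M)$.

\begin{proposition}\label{p:low}
We have $\tau\geq rL/20-r$.
\end{proposition}
\begin{proof}
We may assume $r\geq7$, since otherwise the bound is negative. Set
\[ x=5/L,\qquad t=\frac1{1+x},\qquad t'=\frac1{1+2x}. \]
We use the standard estimate for Hilbert series (compare \cite{Fro}): taking the quotient by a form of degree $k$ multiplies the value at $t$ by at least $1-t^k$. Hence $\HS_A(t)\geq\exp(-E)(1-t)^{1-r}$, where
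\[ E=-\sum_{k\geq2}\mu_k\log(1-t^k)=\sum_{j\geq1}\frac1j\sum_{k\geq2}\mu_kt^{jk}. \]
Since $\mu_k\leq k-1$ and $\mu_k\leq M$, the inner sum is at most $(t^{-j}-1)^{-2}$ and at most $M(t^{-j}-1)^{-1}$. As $t^{-j}-1\geq jx$, we obtain
\[ E\leq\min\bigl(\zeta(3)/x^2,\ \zeta(2)M/x\bigr)\leq r/3. \]
On the other hand,
\[ \HS_A(t)\leq(t/t')^\tau\HS_A(t')\leq(t/t')^\tau(1-t')^{1-r}. \]
We have $(1-t')/(1-t)=2t'/t$ and $t/t'\leq\exp(x)$. Comparing the two estimates gives
\[ x(\tau+r-1)\geq(r-1)\log2-r/3\geq r/4.\qedhere \]
\end{proof}

\subsection{The upper bounds}
\begin{proposition}\label{p:gen}
For $\bfd$ outside a proper Zariski closed subset of $\CC^r$, we have $\tau\leq5rL$.
\end{proposition}
\begin{proof}
The equations of $Y_K$ depend polynomially on $\bfd\in\CC^r$. As $Y_K$ is a cone, its dimension is its local dimension at the origin, and is upper semicontinuous in $\bfd$.

Let $L\leq K\leq r$ and $\lambda=\lceil r/K\rceil$, so that $\lambda\leq M$. Specialize to a multidegree with $\lambda$ distinct entries, each of multiplicity at most $K$. There $J_K$ contains the ideal $I'$ of Lemma \ref{l:elim}, taken with $t_k=\min(\ell_k,\mu_k)$. Hence
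\[ \dim Y_K\leq\sum_k\max(0,\ell_k-\mu_k)\leq(\lambda-1)+\binom\lambda2\leq2(\lambda-1)^2. \]
So for general $\bfd$ we have $Y_r=\{0\}$, and $\dim Y_K\leq2r^2/K^2$ for $K\geq L$. By \eqref{e:sum},
\[ \tau\leq rL+\sum_{K\geq L}\frac{2r^2}{K^2}\leq rL+\frac{4r^2}{L}\leq5rL.\qedhere \]
\end{proof}

Without any genericity assumption, we use instead that the $e_i$ are real and positive.

\begin{lemma}\label{l:herm}
Let $\alpha\geq0$ and $K\geq1$ be integers with $(\alpha+1)(K+1)>r$. Suppose that $\gamma\in\CC^r$ satisfies $\sum_ie_i^a\gamma_i^k=0$ for $1\leq a\leq2\alpha+1$ and $1\leq k\leq K$. Then $\gamma=0$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{i:\gamma_i\neq0\}$. By a dimension count, there is a nonzero polynomial $f=\sum_{k=0}^Kf_k(x)y^k$, with $\deg f_k\leq\alpha$, vanishing at $(e_i,\gamma_i)$ for all $i\in\Sigma$. After dividing by a power of $y$, we may assume $f_0\neq0$. The hypothesis gives
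\[ 0=\sum_{i\in\Sigma}e_i\,\overline{f_0(e_i)}\,f(e_i,\gamma_i)=\sum_{i\in\Sigma}e_i\,|f_0(e_i)|^2. \]
As the $e_i$ are distinct, $\#\Sigma\leq\alpha$. The equations with $k=1$ now contain an invertible Vandermonde system in the $\gamma_i$, $i\in\Sigma$. So $\Sigma=\emptyset$.
\end{proof}

\begin{proposition}\label{p:all}
We have $\tau\leq2r^2/m+(48+2\log m)Mr$.
\end{proposition}
\begin{proof}
Let $K\geq1$ with $K+1>2r/m$, and put $\alpha=\lfloor r/(K+1)\rfloor$. Then $2\alpha+1\leq m$. We claim that
\begin{equation}\label{e:dimY}
\dim Y_K\leq M(2\alpha+3).
\end{equation}
On $Y_K$ we have $c=\bar qp$, by the proof of Theorem \ref{t:pres}. Expand
\[ \frac{\bar q(u)\,\partial p}{Q(h,u)}=\sum_{a,k\geq0}w_{a,k}\,h^au^{m-a-k}, \]
where $w_{a,k}$ is a homogeneous function of degree $k$ on $Y_K$. Consider the equations
\[ p_1=\dots=p_M=0,\qquad w_{a,k}=0\quad(0\leq a\leq2\alpha+1,\ 1\leq k\leq m-a). \]
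There are at most $M(2\alpha+3)$ of them, so it suffices to show that their only solution in $Y_K$ is the origin.

Take a solution. Then $p=h^M$, and \eqref{e:rhop} gives $\rho(h^{m-a}u^{a+k-M})=\Delta\,w_{a,k}$ for $a\leq m$ and $a+k\geq M$. This is a relation of degree $k$. Hence $w_{a,k}=0$ for all $a\leq2\alpha+1$ and $1\leq k\leq K$. In other words, the series
\[ \sum_{a,k} w_{a,k}\,t^az^k=(1+t+\dots+t^m)\prod_i\frac{1-s_iz}{1+e_it+\gamma_iz} \]
is independent of $z$ modulo $(t^{2\alpha+2},z^{K+1})$. The same is then true of its logarithm. For $a,k\geq1$, the coefficient of $t^az^k$ in the logarithm is a nonzero multiple of $\sum_ie_i^a\gamma_i^k$. Lemma \ref{l:herm} gives $\gamma=0$, so $c=h^N$. This proves \eqref{e:dimY}.

We now apply \eqref{e:sum}. The terms with $K+1\leq2r/m$ contribute at most $2r^2/m$. Those with $K\geq16r$ vanish by Proposition \ref{p:zero}. For the others we use \eqref{e:dimY} and
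\[ \sum_{K+1>2r/m}\Bigl\lfloor\frac r{K+1}\Bigr\rfloor\leq\sum_{1\leq i<m/2}\frac ri\leq r\log m. \]
They contribute at most $2Mr\log m+48Mr$.
\end{proof}

Propositions \ref{p:low}, \ref{p:gen} and \ref{p:all} prove Theorem D.

\end{document}
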